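\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\tr}{tr}

\title{\bfseries A single equation for higher spins\\ of any symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study non-local equations for massless gauge fields in flat spacetime, requiring that they give the proper current exchange. We find one kinetic operator, in closed form, that serves for bosons of every Young symmetry. Its coefficients depend neither on the spin nor on the dimension. For symmetric fields this proves the single-equation conjecture of Vuković and an identity conjectured by Francia. For mixed symmetry we find a sharp obstruction: an equation for the unconstrained potential alone exists, and is unique, if the second row of the Young diagram has at most three boxes, and does not exist otherwise. In the remaining cases the same operator works once a gauge-invariant quartic trace constraint is imposed. We prove the analogous results for fermions, where the second row may have at most two boxes.
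\end{abstract}

\noindent{\bf Keywords:} Higher Spin, Mixed Symmetry, Current Exchange, Non-local Einstein Tensor

\section{Introduction}

A free massless field can be described by an unconstrained gauge potential alone, provided that inverse powers of $\Box$ are allowed. Gauge invariance leaves many such equations. For a symmetric boson of spin $s$, exactly one of them, $\cE_s\varphi=J$, gives the right interaction between conserved sources \cite{FMS}. Vuković \cite{V} evaluated $\cE_s$ up to $s=15$ and conjectured that all these tensors are truncations of a single $\cE_\infty$. He left open the proof and the construction of $\cE_\infty$, and set aside fermions and fields of mixed symmetry.

Here we solve the problem for all these fields. We consider Young diagrams $\lambda=(\lambda_1,\dots,\lambda_N)$ in $D$-dimensional Minkowski spacetime, with
\begin{equation}\label{range}
D\ge 2N+2 .
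\end{equation}
This says that $N$ does not exceed the rank of the little group $\mathrm{SO}(D-2)$, so it covers every massless particle of finite spin in $D\geq4$. We impose no chirality or self-duality conditions. The spin labels are $s_i=\lambda_i$ for bosons and $s_i=\lambda_i+\frac12$ for fermions. We show that \textbf{an unconstrained equation with the proper current exchange exists if and only if $s_2\le3$}. We also give one Lagrangian for all bosons and one for all fermions, valid on both sides of this threshold.

In \textbf{Section \ref{history}} we go through earlier work, and in \textbf{Section \ref{spin2}} we illustrate the method on linearized gravity.

\textbf{Section \ref{bosons}} contains the bosonic theory, summarized in Theorem \ref{thmB}. The symmetric case follows from it in a few lines. \textbf{Section \ref{fermions}} treats fermions.

In \textbf{Section \ref{discussion}} we collect the equations and relate them to the local and massive theories. The series that defines the bosonic operator is summed in \textbf{Appendix \ref{app}}.

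\section{A short history of the problem}\label{history}

\subsection{Local theories (1978--2009)}

Fronsdal's Lagrangian for symmetric bosons \cite{Fronsdal} and Labastida's for mixed symmetry \cite{Labastida} constrain the traces of the fields and of the gauge parameters. Compensator fields remove the constraints. For bosons and fermions of mixed symmetry this was done by Campoleoni, Francia, Mourad and Sagnotti \cite{CFMS}, who also computed current exchanges in examples.

\subsection{Non-local theories (2002--2006)}

Francia and Sagnotti \cite{FS} wrote non-local equations for symmetric fields in terms of curvatures. De Medeiros and Hull \cite{dMH} and Bekaert and Boulanger \cite{BB} extended them to mixed symmetry, and \cite{BB} contains a non-local action for every bosonic Young diagram. These works concern the equations without sources.

\subsection{Proper current exchange (2007--2018)}

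Francia, Mourad and Sagnotti \cite{FMS} showed that the simplest non-local Lagrangians give the wrong exchange, and found the right one for symmetric bosons. Its coefficients were revisited in \cite{F07,V}. Francia \cite{F07} conjectured that the terms of $\cE_s$ without gradients or divergences reproduce his generalized Fierz-Pauli mass term, and checked this up to $s=11$. In \cite{F10} he obtained the proper Lagrangian for spin $5/2$. We know of no earlier solution for general Young diagrams.

\paragraph{Borrowed tools.} Transverse projectors are a standard way to write non-local gauge-invariant operators, see \cite{Bonora}. Traceless projectors of any symmetry are constructed in \cite{BGH}, although we will not need their explicit form. The inversion in Section \ref{inverting} is an elementary counterpart of the relation between extremal projectors and inverse Shapovalov forms studied by Mudrov \cite{Mudrov}. Our main concern is a parameter value at which that inversion becomes singular.

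\section{Review of the spin-2 theory}\label{spin2}

We work at a momentum $p$ with $p^2\ne0$, so that $\Box=-p^2$ is a non-zero number, and we set $\pi_{\mu\nu}=\eta_{\mu\nu}-p_\mu p_\nu/p^2$. Both a conserved source and the gauge-invariant part $h^\perp=\pi h\pi$ of the field are tensors on the $(D-1)$-dimensional space $p^\perp$. Graviton exchange is the statement
\begin{equation}
\Box h^\perp=J-\frac{1}{D-2}\,\pi\tr J .
\end{equation}
The right-hand side is the formula for the traceless part in $D-2$ dimensions, applied in $D-1$ dimensions. It is therefore not a projection. Its eigenvalue is $1$ on traceless tensors and $-1/(D-2)$ on $\pi$. Inverting it gives
\begin{equation}
\Box\left(h^\perp-\pi\tr h^\perp\right)=J ,
\end{equation}
which is the linearized Einstein equation. The dimension has dropped out. We will see that in general the inverse depends only on the \emph{difference} of the two dimensions, which is always $-1$.

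\section{Massless bosons of any symmetry}\label{bosons}

\subsection{Formalism}

Let $V$ be an $n$-dimensional space with a non-degenerate metric. We encode tensors in the space $\cP=\cP(V)$ of complex polynomials in $N$ vectors $u_1,\dots,u_N\in V$. The contraction, the metrics and the traces are
\begin{equation}
f\bullet g=f(\partial_u)\,g(u)\big|_{u=0},\qquad G_{ij}=u_i\cdot u_j,\qquad T_{ij}=\partial_{u_i}\cdot\partial_{u_j}.
\end{equation}
The operators $G_{ij}$ and $T_{ij}$ are adjoint to each other. The group $\mathrm{GL}(N)$ acts on the label $i$. Tensors of Young symmetry $\lambda$ form the space $\cP_\lambda$ of its highest weight vectors of weight $\lambda$. An operator that commutes with $\mathrm{GL}(N)$ preserves every $\cP_\lambda$.

For a function of the $N\times N$ matrix $GT$, colons mean that we expand it as if the entries commuted and then place all $G$'s to the left of all $T$'s. We always work degree by degree, so all series terminate and all spaces are finite-dimensional. Algebraic statements about $\cP$ are unchanged by complexifying $V$, so we prove them for Euclidean $V$.

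In spacetime, the gauge transformations and the conservation law read
\begin{equation}
\delta\varphi=\sum_i(u_i\cdot\partial)\Lambda_i,\qquad (\partial\cdot\partial_{u_i})J=0,
\end{equation}
with no trace constraints. Define $(\Pi\varphi)(u)=\varphi(\pi u)$. This is a self-adjoint projector that commutes with $\mathrm{GL}(N)$. Its kernel consists of the pure gauge fields. Its image consists of the conserved tensors, and we identify it with $\cP(p^\perp)$. The metrics and traces of $p^\perp$ are
\begin{equation}\label{perp}
G^\perp_{ij}=G_{ij}-\frac{(u_i\cdot\partial)(u_j\cdot\partial)}{\Box},\qquad
T^\perp_{ij}=T_{ij}-\frac{(\partial\cdot\partial_{u_i})(\partial\cdot\partial_{u_j})}{\Box},
\end{equation}
and they commute with $\Pi$.

\paragraph{Zonal polynomials.} We use three known facts. The zonal polynomials are normalized by $\sum_{|\kappa|=k}C_\kappa(X)=(\tr X)^k$, and $(i,j)$ denotes the box in row $i$ and column $j$.
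\begin{itemize}
\item[(Z1)] The polynomials on symmetric $N\times N$ matrices decompose under $\mathrm{GL}(N)$ as $\bigoplus_\kappa\cQ_\kappa$. Here $\kappa$ has at most $N$ rows and $\cQ_\kappa$ is irreducible of highest weight $2\kappa$. There are real bases $q_{\kappa a}$ of $\cQ_\kappa$ such that $C_\kappa(XY)=|\kappa|!\sum_aq_{\kappa a}(X)\,q_{\kappa a}(Y)$ \cite[Ch.~XI]{FK}.
\item[(Z2)] The ideal generated by $\cQ_\kappa$ is $\bigoplus_{\nu\supseteq\kappa}\cQ_\nu$ \cite{Abeasis}.
\item[(Z3)] Let
\begin{equation}\label{Bm}
B_m(X)={}_0F_1\!\left(\tfrac m2;\tfrac14X\right)=\sum_\kappa\frac{C_\kappa(X)}{|\kappa|!\,c_\kappa(m)},\qquad
c_\kappa(m)=\prod_{(i,j)\in\kappa}2(m+2j-i-1).
\end{equation}
If $w_i,w_i'\in\R^m$ have Gram matrices $W,W'$ and $m\ge N$, then the average of $\exp\sum_iw_i\cdot Ow_i'$ over $O\in\mathrm{O}(m)$ is $B_m(WW')$ \cite[\S7.4]{Muirhead}.
\end{itemize}
Write $T^w$ for the traces in the $w_i$. For $m\geq N$, (Z3) implies
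\begin{align}
T^w_{ij}\,B_m(WY)&=Y_{ij}\,B_m(WY),\label{eigen}\\
q_{\nu b}(T^w)\,q_{\kappa a}(W)\big|_{w=0}&=c_\kappa(m)\,\delta_{\nu\kappa}\delta_{ab}.\label{norm}
\end{align}
The first relation follows by differentiating under the average. It holds for all symmetric $Y$ because Gram matrices fill an open set. The second holds because $f\mapsto B_m(WT^{w'})f(w')|_{w'=0}$ is the average over $\mathrm{O}(m)$, which fixes $q_{\kappa a}(W)$.

\subsection{Current exchange}\label{exchange}

By a \emph{kernel} we mean a polynomial $K(u,v)$ in the formal scalar products $u_i\cdot u_j$, $u_i\cdot v_j$ and $v_i\cdot v_j$, one for each degree. It acts on $\cP(V)$, for \emph{any} $V$, by $f\mapsto K(u,\partial_v)f(v)|_{v=0}$. The following property is immediate from this definition.
\begin{itemize}
\item[(R)] Let $V'=V\oplus U$ be an orthogonal sum, and regard $f\in\cP(V)$ as a polynomial on $V'$ independent of the $U$ components. Applying a kernel in $V'$ and restricting the result to $V$ is the same as applying it in $V$.
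\end{itemize}

In $d$ Euclidean dimensions, $\cP$ is the orthogonal sum of the traceless polynomials and the ideal generated by the $G_{ij}$. For $d\ge2N$, the $\mathrm{O}(d)$ invariants of $2N$ vectors are freely generated by their scalar products \cite{Weyl}. The traceless projector then has a unique kernel, which we call $\cT_d$.

\paragraph{How does $\cT_d$ depend on $d$?} \emph{Its coefficients are the values of rational functions of $d$ that are regular at every integer $d\ge2N$.} Indeed, in degree $s$ it is the unique kernel that is traceless in $u$ and equals $(\sum_iu_i\cdot v_i)^s/s!$ modulo the $u_i\cdot u_j$. By the chain rule, these conditions form a finite linear system whose coefficients are affine in $d$. The system has exactly one solution at each integer $d\ge2N$. Given such an integer $d_0$, choose a square subsystem whose determinant is non-zero at $d_0$. Cramer's rule gives a rational solution that is regular at $d_0$. It equals $\cT_d$ at $d_0$ and at all but finitely many other integers $d\ge2N$, so it does not depend on the choice of $d_0$.

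\paragraph{Proper exchange.} Following \cite{FMS,V}, we say that a theory has the \emph{proper current exchange} if its equations can be solved for every conserved $J$, and every solution obeys $\tilde J\bullet\varphi=\Box^{-1}\tilde J\bullet\cT_{D-2}J$ for all conserved $\tilde J$. By (R), the last condition is
\begin{equation}\label{proper}
\Box\,\Pi\varphi=\cT_{n-1}J\quad\text{in }\cP(p^\perp),\qquad n=D-1 .
\end{equation}

\paragraph{Why not fix only the residue?} Physically one requires that the residue at $p^2=0$ be the sum over the traceless polarizations of $\mathrm{SO}(D-2)$. In a theory without a dimensionful constant this is no weaker than \eqref{proper}. Suppose that the exchange for type $\lambda$ is rational in $p$, Lorentz covariant and homogeneous of degree $-2$. Multiplied by $p^2$, it is an $\mathrm{SO}(p^\perp)$-invariant element of $\cP_\lambda\otimes\cP_\lambda$. Since $D-1>2N$, no $\varepsilon$-tensor can occur, so it is given by a kernel. By covariance and homogeneity this kernel does not depend on $p$. At null $p$, a contraction of conserved currents involves only their $D-2$ transverse components, so the residue is the same kernel acting in $D-2$ dimensions. Since $D-2\ge2N$, the residue determines the kernel.

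\subsection{Inverting the traceless projector}\label{inverting}

We claim that, on $\cP(V)$ and as rational functions of $m$,
\begin{equation}\label{inverse}
\cT_{n+m}\,\cM_m=1,\qquad
\cM_m=\no{B_m(GT)}=\sum_{\kappa,a}\frac{q_{\kappa a}(G)\,q_{\kappa a}(T)}{c_\kappa(m)} .
\end{equation}
It suffices to prove this for large integers $m$. Add $m$ dimensions to $V$, and let $w_i$ be the new components of the vectors. In $V\oplus\R^m$ the traces are $T+T^w$, the metrics are $G+W$, and $\cT_{n+m}$ is the true traceless projector. For $g\in\cP(V)$ set
\begin{equation}
H(u,w)=B_m(-WT)\,g(u).
\end{equation}
By \eqref{eigen}, $H$ is traceless. Modulo multiples of the entries of $G+W$ we may replace $W$ by $-G$, which turns $H$ into $\cM_mg$. So $H$ is the traceless part of $\cM_mg$ in $V\oplus\R^m$. Now set $w=0$. Since $H(u,0)=g(u)$, property (R) gives \eqref{inverse}.

The same construction gives a second identity,
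\begin{equation}\label{divisible}
\cT_{n+m}\big(q_{\kappa a}(G)\,g\big)=c_\kappa(m)\,R(m),
\end{equation}
where $R(m)\in\cP(V)$ is a fixed linear function of the coefficients of $\cT_{n+m}$. To see this, note that $q_{\kappa a}(G)g$ and $(-1)^{|\kappa|}q_{\kappa a}(W)g$ have the same traceless part in $V\oplus\R^m$. Apply the kernel to the latter and restrict the result to $V$. The derivatives along $\R^m$ then occur only in the traces $T+T^w$. Expand the kernel in the basis $q_{\nu b}(T^w)$. By \eqref{norm} only one term survives, and it carries the factor $c_\kappa(m)$.

\subsection{Minus one extra dimension}\label{minusone}

Equation \eqref{proper} calls for $m=-1$. We assume $n\ge2N+1$, which is \eqref{range} when $V=p^\perp$. Then $\cT_{n+m}$ is regular at $m=-1$, but $\cM_m$ need not be. The factors of $c_\kappa(-1)$ are $2(2j-i-2)$, and they vanish on the boxes $(2,2),(4,3),\dots$. Therefore
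\begin{equation}
c_\kappa(-1)=0\iff\kappa\supseteq(2,2)\iff\kappa\text{ is not a hook}.
\end{equation}
Let $q_a$ be a basis of $\cQ_{(2,2)}$. This space is spanned by the $\mathrm{GL}(N)$ transforms of $(X_{11}X_{22}-X_{12}^2)^2$, and it is zero for $N=1$. Define
\begin{equation}
\cI=\sum_aq_a(G)\,\cP,\qquad \cZ=\{f\in\cP:\ q_a(T)f=0\text{ for all }a\}.
\end{equation}
These $\mathrm{GL}(N)$-invariant spaces are orthogonal complements of each other. By (Z2), all non-hook terms of $\cM_m$ annihilate $\cZ$.

In Appendix \ref{app} we sum the hook terms of \eqref{Bm} at $m=-1$. Up to non-hook zonal polynomials, the result is
\begin{align}
M(X)&=\cosh\sqrt t-\sqrt t\,\sinh\sqrt t+\sum_{k\ge2}e_k(X)\,f_k(t),\qquad t=\tr X,\label{M}\\
f_k(t)&=\frac{(-1)^k}{k(k-1)}\sum_{a+b=k-2}\frac{2^{a+1}}{a!\,b!\,(b+2)!}\,\frac{d^{a+1}}{dt^{a+1}}\cosh\sqrt t ,\label{fk}
\end{align}
where $\det(1+zX)=\sum_ke_k(X)z^k$. Set $\cM=\no{M(GT)}$. This operator is self-adjoint and commutes with $\mathrm{GL}(N)$.

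Letting $m\to-1$ in \eqref{inverse}, applied to an element of $\cZ$, and in \eqref{divisible}, we obtain
\begin{equation}\label{two}
\cT_{n-1}\cM f=f\quad(f\in\cZ),\qquad\quad\cT_{n-1}\,\cI=0 .
\end{equation}
So the image of $\cT_{n-1}$ contains $\cZ$, and its null space contains $\cI$. In each degree $\dim\cZ+\dim\cI=\dim\cP$, so both inclusions are equalities:
\begin{equation}\label{kerim}
\operatorname{im}\cT_{n-1}=\cZ,\qquad\ker\cT_{n-1}=\cI .
\end{equation}
For $f\in\cZ$ we have $\cT_{n-1}(\cM f-J)=f-\cT_{n-1}J$. Together with \eqref{kerim}, this gives
\begin{equation}\label{key}
f=\cT_{n-1}J\quad\iff\quad f\in\cZ\ \text{ and }\ \cM f-J\in\cI .
\end{equation}

\paragraph{Which diagrams are affected?} We claim that
\begin{equation}\label{threshold}
\cI\cap\cP_\lambda\ne0\iff\lambda_2\ge4 .
\end{equation}
The space $\cI$ is a quotient of $\cQ_{(2,2)}\otimes\cP$. By the Littlewood-Richardson rule, every diagram occurring in it contains $(4,4)$.

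Conversely, let $\lambda_2\ge4$. Put $\kappa_i=\lfloor\lambda_i/2\rfloor$, and let $r$ be the number of odd $\lambda_i$. The $r\times r$ minors formed from the first $r$ coordinates of the $u_i$ span a copy of $\Lambda^r\mathbb{C}^N$. The other $n-r\ge N$ coordinates let $G$ vary over an open set while these minors stay fixed. Hence multiplication embeds $\cQ_\kappa\otimes\Lambda^r\mathbb{C}^N$ in $\cP$. The image lies in $\cI$ by (Z2), and it contains the diagram $\lambda$ by Pieri's rule.

\subsection{Theory with proper current exchange}

We now take $V=p^\perp$ and define
\begin{equation}\label{Einf}
\cE_\infty=\Box\,\no{M(G^\perp T^\perp)}\,\Pi,\qquad\cC_a=q_a(T^\perp)\,\Pi .
\end{equation}
Both operators are gauge-invariant, and $\cE_\infty$ is self-adjoint and divergenceless. By an \emph{unconstrained equation} of type $\lambda$ we mean $\cE\varphi=J$, where $\cE$ is any momentum-dependent linear operator on $\cP_\lambda$ that is gauge-invariant and divergenceless. Every gauge-invariant and translation-invariant quadratic Lagrangian in $\varphi$ alone gives such an equation, however non-local it is.

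\begin{theorem}\label{thmB}
Let $D\ge2N+2$, and let $\lambda$ have at most $N$ rows.
\begin{itemize}
\item[(a)] With Lagrange multipliers $\beta_a$, the Lagrangian
\begin{equation}\label{L}
\mathcal L=\tfrac12\,\varphi\bullet\cE_\infty\varphi+\sum_a\beta_a\bullet\cC_a\varphi-\varphi\bullet J
\end{equation}
has the proper current exchange for every $\lambda$.
\item[(b)] If $\lambda_2\le3$, the $\cC_a$ vanish identically on $\cP_\lambda$, and $\cE_\infty\varphi=J$ is the only unconstrained equation of type $\lambda$ with the proper exchange.
\item[(c)] If $\lambda_2\ge4$, no unconstrained equation of type $\lambda$ has the proper exchange.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\varphi$ first range over all of $\cP$. The field equations are
\begin{equation}
\cC_a\varphi=0,\qquad\cE_\infty\varphi+\sum_aq_a(G^\perp)\,\Pi\beta_a=J .
\end{equation}
Put $f=\Box\Pi\varphi$. The equations hold for some $\beta_a$ if and only if $f\in\cZ$ and $\cM f-J\in\cI$. By \eqref{key} this is equivalent to \eqref{proper}, which always has a solution. Since $\cI$ and $\cZ$ are $\mathrm{GL}(N)$-invariant and $\cM$ commutes with $\mathrm{GL}(N)$, the same holds on each $\cP_\lambda$ separately.

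(b), (c) Suppose that $\cE\varphi=J$ has the proper exchange. For any $\varphi$ the tensor $\cE\varphi$ is a conserved source, so \eqref{proper} gives $\cT_{n-1}\cE=\Box\Pi$. Hence $\cT_{n-1}$ is surjective, and therefore invertible, on $\cP_\lambda(p^\perp)$, and $\cE=\Box\,\cT_{n-1}^{-1}\Pi$. This proves uniqueness. By \eqref{kerim} and \eqref{threshold}, invertibility fails when $\lambda_2\ge4$, which proves (c). When $\lambda_2\le3$, the diagram $\lambda$ does not occur in $\cI$, so $\cP_\lambda(p^\perp)\subset\cI^\perp=\cZ$. The constraints are then empty, and existence follows from (a).
\end{proof}

The constraints are forced by the exchange itself. By \eqref{proper} and \eqref{kerim}, the fields produced by conserved sources are, up to gauge transformations, exactly those with $\cC_a\varphi=0$.

\subsubsection{Example: two rows}

For $N=2$, only $f_2$ contributes to \eqref{M}:
\begin{equation}
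M(X)=\cosh\sqrt t-\sqrt t\,\sinh\sqrt t+\frac{\sinh\sqrt t}{4\sqrt t}\,\det X .
\end{equation}
The first obstructed field is $\lambda=(4,4)$, in any $D\ge6$. Let $\Xi=\Box\det G^\perp$, which is the Gram determinant of $\partial,u_1,u_2$. For any scalar function $j(x)$, the tensor $J=\Xi^2j$ is a local conserved current of type $(4,4)$. It lies in $\cI$, so its exchange with every conserved current vanishes. The field it produces must then be pure gauge, and $\cE\varphi=J$ cannot hold for $J\neq0$. One scalar multiplier removes the problem.

\subsubsection{Example: symmetric fields}

For $N=1$ there are no constraints, and
\begin{equation}\label{sym}
\cE_\infty=\Box\sum_{k\ge0}\frac{1-2k}{(2k)!}\,(G^\perp)^k\,\Pi\,(T^\perp)^k,\qquad
\Pi=\sum_{h\ge0}\frac{(-1)^h}{h!\,\Box^h}(u\cdot\partial)^h(\partial\cdot\partial_u)^h .
\end{equation}
The tensor $\cE_s$ of \cite{FMS,V} is constructed to be gauge-invariant and divergenceless and to have the proper exchange. By Theorem \ref{thmB}(b), it is the restriction of \eqref{sym} to rank $s$.

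In the notation of those papers, $\eta^j=(u^2/2)^j/j!$ and $\partial^l=(u\cdot\partial)^l/l!$, while $\partial^l\cdot$ is the $l$-th divergence and $\varphi^{[r]}=T^r\varphi$. Insert \eqref{perp} into \eqref{sym}, expand binomially and collect the terms with $2k+h=\sigma$. This gives $\cE_\infty=\sum_{\sigma\ge0}\Delta_\sigma$, with
\begin{align}
\Delta_\sigma\varphi&=\sum_{0\le j,r\le\sigma/2}\frac{a_{\sigma jr}}{\Box^{\sigma-j-r-1}}\;\eta^j\,\partial^{\sigma-2j}\left(\partial^{\sigma-2r}\cdot\varphi^{[r]}\right),\\
a_{\sigma jr}&=(-1)^{\sigma+j+r}\,\frac{2^j\,j!\,(\sigma-2j)!}{\sigma!}\sum_k(1-2k)\binom{\sigma}{2k}\binom kj\binom kr .
\end{align}
Every term of $\Delta_\sigma$ contracts $\sigma$ indices of $\varphi$, so $\Delta_\sigma$ vanishes on ranks below $\sigma$. Thus $\cE_s=\cE_{s-1}+\Delta_s$ for all $s$, which is \textbf{Vuković's conjecture}.

As a check, $a_{\sigma00}=(-1)^{\sigma+1}(\sigma-2)2^{\sigma-2}$ for $\sigma\ge2$. For $\sigma=3,\dots,8$ this gives $2,-8,24,-64,160,-384$. We also find $a_{821}=44/5$ and $a_{822}=-41/5$. All these values agree with the tables in \cite{V}.

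The terms with no gradients and no divergences have $\sigma=2j=2r$. They add up to
\begin{equation}
\Box\Big(\varphi-\sum_{j\ge1}\frac{1}{(2j-3)!!}\,\eta^j\varphi^{[j]}\Big),\qquad(-1)!!=1 .
\end{equation}
The bracket is the mass term of \cite{F07}, so this proves the identity \textbf{conjectured by Francia} in Section 4.2 of that paper.

\section{Massless fermions of any symmetry}\label{fermions}

\subsection{Formalism}

The polynomials now take values in Dirac spinors. The metrics and traces are replaced by
\begin{equation}
\Gamma_i=\gamma\cdot u_i,\qquad\Theta_i=\gamma\cdot\partial_{u_i},\qquad\{\Gamma_i,\Gamma_j\}=2G_{ij},\qquad\{\Theta_i,\Theta_j\}=2T_{ij}.
\end{equation}
We prove operator identities for polynomials with values in the Clifford algebra. They then hold in every spinor module.

The kernel $\cT^\gamma_d$ of the $\gamma$-traceless projector is $\mathrm O(d)$-covariant. It is therefore a combination of antisymmetrized products of the $\gamma\cdot u_i$ and $\gamma\cdot v_j$, with polynomials in the scalar products as coefficients. For $d\ge2N$ this expression is unique, because $2N$ generic vectors are linearly independent. The $\Theta_i$ act on such expressions with coefficients affine in $d$. So property (R) and the Cramer argument of Section \ref{exchange} apply to $\cT^\gamma_d$ as they stand. We define the proper exchange by the analogue of \eqref{proper},
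\begin{equation}\label{properF}
\slashed\partial\,\Pi\psi=\cT^\gamma_{n-1}J\quad\text{on }p^\perp,\qquad n=D-1 .
\end{equation}
For symmetric fields this is the exchange of the local theory \cite{FMS}.

Let $\fA$ be the real algebra generated by $\xi_1,\dots,\xi_N$ with central anticommutators, and let a tilde reverse the order of factors. As a $\mathrm{GL}(N)$ module, $\fA$ is $\bigoplus_{\kappa,r}\cQ_\kappa\otimes\Lambda^r$. By Pieri's rule, $\fA=\bigoplus_\nu\fA_\nu$ contains each diagram $\nu$ with at most $N$ rows exactly once. In particular, the tilde preserves each $\fA_\nu$. For $w_i\in\R^m$ with $m\ge N$, define the positive scalar product
\begin{equation}
(a,b)_m=\tilde a(\Theta^w)\,b(\Gamma^w)\big|_{w=0}.
\end{equation}
It is a number, being an $\mathrm O(m)$-invariant element of the Clifford algebra. By Schur's lemma the $\fA_\nu$ are orthogonal, and on each of them the product depends on $m$ only through an overall factor. We claim that this factor can be taken to be
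\begin{equation}\label{cF}
c^\gamma_\nu(m)=\prod_{(i,j)\in\nu,\ j\text{ odd}}(m+j-i).
\end{equation}
These are the norms of the paraboson Fock space \cite{LSV}. We include a short derivation.

It suffices to compute one non-zero matrix element. Let $\Omega_\nu$ be the product, over the columns of $\nu$, of the antisymmetrized products $\xi_{[1}\cdots\xi_{h]}$, where $h$ is the column height. This is a highest weight vector of $\fA_\nu$. If $\hat w_i$ is the part of $w_i$ orthogonal to $w_1,\dots,w_{i-1}$, then
\begin{equation}\label{Omega}
\Omega_\nu(\Gamma^w)=\pm\prod_i(\gamma\cdot\hat w_i)^{\nu_i}.
\end{equation}
Let $\theta$ be the antisymmetrized product of the $\xi_i$ with $\nu_i$ odd, and pair $\Omega_\nu$ with $\theta\exp(\frac12\sum_i\xi_i^2)$. The exponential produces the standard Gaussian average over the $w_i$. Integration by parts then replaces $\tilde\theta(\Theta^w)$ by $\tilde\theta(\Gamma^w)$. The matrix $w_i\cdot\hat w_j$ is triangular, so the scalar part of $\tilde\theta(\Gamma^w)\Omega_\nu(\Gamma^w)$ is $\pm\prod_i|\hat w_i|^{2\lceil\nu_i/2\rceil}$. The $|\hat w_i|^2$ are independent $\chi^2$ variables with $m-i+1$ degrees of freedom, and their moments give \eqref{cF}.

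\subsection{Inverting the $\gamma$-traceless projector}

Choose bases $b_{\nu a}$ of $\fA_\nu$, independent of $m$, with $(b_{\nu a},b_{\nu a'})_m=c^\gamma_\nu(m)\delta_{aa'}$. With $\epsilon_k=(-1)^{k(k+1)/2}$, set
\begin{equation}\label{MF}
\cM^\gamma_m=\sum_{\nu,a}\frac{\tilde b_{\nu a}(\Gamma)\,b_{\nu a}(\Theta)}{c^\gamma_\nu(m)},\qquad
H=\sum_{\nu,a}\frac{\epsilon_{|\nu|}}{c^\gamma_\nu(m)}\,b_{\nu a}(\Gamma^w)\,b_{\nu a}(\Theta)\,g .
\end{equation}
We repeat the steps of Section \ref{inverting}, using that $\Gamma^w$ and $\Theta^w$ anticommute with $\Gamma$ and $\Theta$.

First, $H$ is $\gamma$-traceless in $V\oplus\R^m$. The operator $\Theta_i^w$ acts on $\fA$ as the adjoint of left multiplication by $\xi_i$, and $H$ is a sum over dual bases. Hence $\Theta^w_iH$ is the sum of the terms $b_{\nu a}(\Gamma^w)\,\Theta_i\,b_{\nu a}(\Theta)g/c_\nu^\gamma(m)$ with signs $\epsilon_{|\nu|+1}$. The same terms occur in $\Theta_iH$ with signs $(-1)^{|\nu|}\epsilon_{|\nu|}=-\epsilon_{|\nu|+1}$, so the two cancel.

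Second, modulo the images of the $\Gamma_i+\Gamma_i^w$ we have
\begin{equation}
\Gamma^w_{i_1}\cdots\Gamma^w_{i_k}f\equiv(-1)^k\,\Gamma^w_{i_2}\cdots\Gamma^w_{i_k}\Gamma_{i_1}f .
\end{equation}
By iteration, $b(\Gamma^w)f\equiv\epsilon_k\,\tilde b(\Gamma)f$ for $b$ of degree $k$. Thus $H\equiv\cM^\gamma_mg$, and setting $w=0$ gives $\cT^\gamma_{n+m}\cM^\gamma_m=1$.

Third, for $b\in\fA_\nu$ the same congruence lets us compute $\cT^\gamma_{n+m}(\tilde b(\Gamma)g)$ by applying the kernel to $\pm b(\Gamma^w)g$ and restricting to $V$. Move all the $\Theta^w$ in the kernel to the right. They produce scalar products $(a,b)_m$, each a fixed multiple of $c^\gamma_\nu(m)$. This is the analogue of \eqref{divisible}.

\subsection{Theory with proper current exchange}

At $m=-1$ the factors of \eqref{cF} vanish on the boxes $(2,3),(4,5),\dots$, so $c^\gamma_\nu(-1)=0$ exactly when $\nu_2\ge3$. Let $\cM^\gamma$ be the part of $\cM_m^\gamma$ with $\nu_2\le2$, evaluated at $m=-1$ and built from the operators $\Gamma^\perp,\Theta^\perp$ of $p^\perp$. It is self-adjoint for the Dirac product.

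\begin{theorem}\label{thmF}
Let $D\ge2N+2$. The kinetic operator $\cE^\gamma_\infty=\slashed\partial\,\cM^\gamma\,\Pi$, with Lagrange multipliers for the constraints
\begin{equation}
b_{\nu a}(\Theta^\perp)\,\Pi\psi=0\qquad(\nu_2\ge3),
\end{equation}
has the proper exchange \eqref{properF} for every $\lambda$ with at most $N$ rows. If $\lambda_2\le2$, the constraints are empty, and $\cE^\gamma_\infty\psi=J$ is the only unconstrained equation with this exchange. If $\lambda_2\ge3$, there is no such equation.
\end{theorem}

\begin{proof}
Let $\cI^\gamma$ be the sum of the images of the $\tilde b_{\nu a}(\Gamma)$ with $\nu_2\ge3$. Let $\cZ^\gamma$ be the common null space of the corresponding $b_{\nu a}(\Theta)$. In Euclidean signature, with Hermitian $\gamma$-matrices, these spaces are orthogonal complements. The limit $m\to-1$ of the identities above gives \eqref{two} for $\cT^\gamma_{n-1}$, $\cM^\gamma$, $\cI^\gamma$ and $\cZ^\gamma$. The same dimension count gives \eqref{kerim} and \eqref{key}.

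By the Littlewood-Richardson rule, only diagrams with $\lambda_2\ge3$ occur in $\cI^\gamma$. Each of them does occur: by \eqref{Omega} the matrix $\Omega_\lambda(\Gamma)$ is generically invertible, so it maps a non-zero constant spinor to a non-zero element of $\cI^\gamma$ of type $\lambda$.

Finally, $\slashed\partial$ is invertible and anticommutes with $\Gamma^\perp_i$ and $\Theta^\perp_i$. It therefore commutes with $\cM^\gamma$ and preserves $\cZ^\gamma$. The proof of Theorem \ref{thmB} now applies with $f=\slashed\partial\,\Pi\psi$.
\end{proof}

For $N=1$, the operator $\Theta^w$ maps $(\Gamma^w)^{2k}$ to $2k\,(\Gamma^w)^{2k-1}$ and $(\Gamma^w)^{2k+1}$ to $(m+2k)(\Gamma^w)^{2k}$. At $m=-1$ the squared norms of $\xi^{2k}$ and $\xi^{2k+1}$ are thus $(2k)!/(1-2k)$ and $-(2k)!$. All symmetric fermions are therefore described by
\begin{equation}
\cE^\gamma_\infty=\slashed\partial\sum_{k\ge0}\frac{1}{(2k)!}\,(G^\perp)^k\left(1-2k-\Gamma^\perp\Theta^\perp\right)(T^\perp)^k\,\Pi .
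\end{equation}
On ranks $0$ and $1$ this gives the Dirac and Rarita-Schwinger operators.

\section{Discussion}\label{discussion}

All massless bosons are described by
\begin{equation}
\boxed{\ \begin{aligned}
\mathcal L&=\tfrac12\,\varphi\bullet\cE_\infty\varphi+\sum_a\beta_a\bullet q_a(T^\perp)\Pi\varphi-\varphi\bullet J\\
\cE_\infty&=\Box\,\no{M(G^\perp T^\perp)}\,\Pi\\
M(X)&=\cosh\sqrt t-\sqrt t\,\sinh\sqrt t+\sum_{k\ge2}e_k(X)f_k(t),\qquad t=\tr X
\end{aligned}\ }
\end{equation}
with $f_k$ given by \eqref{fk}. The coefficients do not depend on the spin, the number of rows or the dimension.

The theory is geometric in the usual sense. On each column of antisymmetric indices, $\Pi$ acts as $\Box^{-1}$ times the divergence of the curl. Hence $\Pi\varphi$ is proportional to $\Box^{-\lambda_1}$ times the $\lambda_1$-fold divergence of the curvature, a tensor studied in \cite{BBF}.

\subsection{Why is the local theory unaffected?}

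Labastida's theory exists for $\lambda_2\ge4$, but its fields obey $T_{(ij}T_{kl)}\varphi=0$. These conditions already imply $\cC_a\varphi=0$. To see this, insert \eqref{perp} into $q_a(T^\perp)$. The result is a covariant sum of products of an element of some $\cQ_\nu$, evaluated at $T$, with a polynomial in the commuting divergences $\partial\cdot\partial_{u_i}$. Such a polynomial has a one-row diagram. By Pieri's rule, the product can contain $(4,4)$ only if $\nu_1\ge2$. By (Z2), $\cQ_\nu$ then lies in the ideal generated by $\cQ_{(2)}$, which is spanned by the $T_{(ij}T_{kl)}$.

So for $\lambda_2\ge4$ a generic unconstrained potential cannot be brought to Labastida's form, even by a non-local gauge transformation. Part of the double-trace constraint is gauge-invariant, and a theory with the proper exchange has to keep it.

\subsection{Massive fields}

The function $M$ also extends the massive theory of \cite{F07} to all bosons with $\lambda_2\le3$. Build $\cM$ from the full spacetime metric, so that $n=D$ and $\cM=\cT_{D-1}^{-1}$ on $\cP_\lambda$. For $\mu\neq0$, consider
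\begin{equation}
\cE_\infty\varphi=\mu^2\cM\varphi .
\end{equation}
The left-hand side is conserved, so $g=\cM\varphi$ is transverse. By (R), $\Pi\varphi=\Pi\cT_{D-1}g$ is the true traceless part $g_0$ of $g$ on $p^\perp$. The equation becomes $\Box g_0=\mu^2g$. Hence $g$ is traceless, so $\cM g=g$ and $\varphi=g$. The field is therefore transverse and traceless and obeys $(\Box-\mu^2)\varphi=0$, with no auxiliary fields.

\section{Conclusion}

We have constructed the single Einstein tensor conjectured in \cite{V} and extended it to every Young symmetry and to fermions. With the proper current exchange required, the unconstrained potential alone suffices exactly when $s_2\le3$. Beyond this threshold a gauge-invariant constraint is unavoidable, and the same kinetic operators apply once it is imposed.

As in \cite{FMS,V}, inverse powers of $\Box$ were treated algebraically in momentum space, and the particle content was read from the pole of the exchange. The obstruction concerns the exact exchanges \eqref{proper} and \eqref{properF}. It does not exclude theories that add contact terms containing a new dimensionful constant. We have not considered $\mathrm{(A)dS}$ backgrounds.

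\appendix
\section{Summing the hook series}\label{app}

We work in the ring of symmetric functions of the eigenvalues of $X$. Let
\begin{equation}
\hat M=\sum_{\kappa\text{ a hook}}\frac{C_\kappa}{|\kappa|!\,c_\kappa(-1)},
\end{equation}
where the empty diagram is included. We show that $M-\hat M$ is a combination of non-hook $C_\kappa$.

Let $\omega_\rho$ be the substitution $\tr X^k\mapsto x^k+\rho\,y^k$. It depends polynomially on $\rho$. For a positive integer $\rho$ it is evaluation at the eigenvalues $(x,y,\dots,y)$. Put $\omega=\omega_{-2}$.

\subsection{The null space of $\omega$}

This null space is spanned by the non-hook $C_\kappa$. The fact is a special case of a theorem of Sergeev and Veselov \cite{SV}, and here is a direct proof.

We use two standard properties \cite[Ch.~VI, \S10 and Ch.~VII, \S2]{Macdonald}. First, $C_\kappa(x,Y)$ is a combination of the $x^{|\kappa|-|\nu|}C_\nu(Y)$ with $\kappa/\nu$ a horizontal strip, so that $\nu_1\ge\kappa_2$. Second, $C_\nu$ evaluated at $\rho$ eigenvalues equal to $y$ is a constant multiple of $c_\nu(\rho)y^{|\nu|}$. If $\nu_1\ge2$, then $c_\nu(\rho)$ contains the factor $\rho+2$. Hence $\omega C_\kappa=0$ whenever $\kappa_2\ge2$.

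Next, $\omega\det(1+zX)=(1+xz)/(1+yz)^2$. With $t=x-2y$ this gives
\begin{equation}\label{ek}
\omega e_k=(-y)^{k-1}\big(kt+(k-1)y\big).
\end{equation}
In degree $\ell\ge1$, the $\ell$ polynomials $t^\ell$ and $t^{\ell-k}\omega e_k$, $2\le k\le\ell$, have distinct degrees in $y$ at fixed $t$. They are therefore independent. There are exactly $\ell$ hooks with $\ell$ boxes, so $\omega$ is injective on the span of the hook polynomials.

It remains to prove that $\omega M=\omega\hat M$.

\subsection{Evaluating $\omega\hat M$}

As a function of the eigenvalues $x_i$, the series $B_m$ obeys \cite[\S7.5]{Muirhead}
\begin{equation}
x_1\partial_1^2B_m+\frac m2\,\partial_1B_m+\frac12\sum_{j>1}\frac{x_j\,(\partial_1-\partial_j)B_m}{x_1-x_j}=\frac14B_m .
\end{equation}
For a positive integer $\rho$, the series $F=\omega_\rho B_m$ therefore satisfies
\begin{equation}
(x-y)\left(xF_{xx}+\tfrac m2F_x-\tfrac14F\right)+\tfrac12\,y\,(\rho F_x-F_y)=0 .
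\end{equation}
In each degree this identity is polynomial in $\rho$ and rational in $m$. We set $\rho=-2$, which removes the non-hook terms, and then $m=-1$. So $F=\omega\hat M$ obeys
\begin{equation}\label{pde}
(x-y)\left(xF_{xx}-\tfrac12F_x-\tfrac14F\right)=\tfrac12\,y\,(2F_x+F_y).
\end{equation}
A power series solution is determined by $F(0,y)$. Indeed, if a solution starts with $x^aF_a(y)$ and $a\ge1$, the coefficient of $x^{a-1}$ gives $a(a-\frac12)\,yF_a=0$.

At $x=0$ only the single columns $\kappa=(1^k)$ survive, again because of the factor $\rho+2$. For these,
\begin{equation}
C_{(1^k)}=\frac{2^k}{k+1}\,e_k,\qquad c_{(1^k)}(-1)=(-2)^kk!,\qquad\omega e_k\big|_{x=0}=(k+1)(-y)^k .
\end{equation}
Thus $F(0,y)=\zeta(y)$, where $\zeta(y)=\sum_ky^k/(k!)^2$. Let $\chi(x)=\cosh\sqrt x$, and let primes denote derivatives. We have $4x\chi''+2\chi'=\chi$ and $y\zeta''+\zeta'=\zeta$. We claim that
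\begin{equation}\label{F}
F=\chi(x)\,\zeta(y)-2x\,\chi'(x)\,\zeta'(y).
\end{equation}
This has the right value at $x=0$. The two differential equations give $F_x=\chi'(\zeta-\zeta')-\frac12\chi\zeta'$, and then
\begin{equation}\label{derivs}
2F_x+F_y=2(y-x)\,\chi'\zeta'',\qquad xF_{xx}-\tfrac12F_x-\tfrac14F=-y\,\chi'\zeta'' .
\end{equation}
So \eqref{F} solves \eqref{pde}, and it equals $\omega\hat M$.

\subsection{Comparison with $\omega M$}

Use the variables $(t,y)$, with $x=t+2y$. At $y=0$, both $F$ and $\omega M$ equal $\chi(t)-2t\chi'(t)=\cosh\sqrt t-\sqrt t\sinh\sqrt t$. By \eqref{derivs} and \eqref{ek}, their derivatives at fixed $t$ are
\begin{align}
\partial_yF&=-(t+y)\cdot2\chi'(t+2y)\,\zeta''(y),\\
\partial_y\,\omega M&=-(t+y)\sum_{k\ge2}(-1)^kk(k-1)f_k(t)\,y^{k-2}.
\end{align}
Expand $\chi'(t+2y)$ in powers of $y$ and use $\zeta''=\sum_by^b/(b!\,(b+2)!)$. The two lines agree precisely for the $f_k$ in \eqref{fk}. Hence $\omega M=\omega\hat M$, as required.

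\begin{thebibliography}{99}
\small
\bibitem{FMS} D. Francia, J. Mourad and A. Sagnotti, \textit{Current exchanges and unconstrained higher spins}, arXiv:hep-th/0701163.
\bibitem{V} I. Vuković, \textit{Higher spin theory}, Master's thesis, University of Rijeka, arXiv:1809.02179.
\bibitem{Fronsdal} C. Fronsdal, \textit{Massless fields with integer spin}, Phys. Rev. D 18 (1978) 3624.
\bibitem{Labastida} J. M. F. Labastida, \textit{Massless particles in arbitrary representations of the Lorentz group}, Nucl. Phys. B 322 (1989) 185.
\bibitem{CFMS} A. Campoleoni, D. Francia, J. Mourad and A. Sagnotti, \textit{Unconstrained higher spins of mixed symmetry. I. Bose fields}, arXiv:0810.4350; \textit{II. Fermi fields}, arXiv:0904.4447.
\bibitem{FS} D. Francia and A. Sagnotti, \textit{Free geometric equations for higher spins}, Phys. Lett. B 543 (2002) 303.
\bibitem{dMH} P. de Medeiros and C. Hull, \textit{Geometric second order field equations for general tensor gauge fields}, JHEP 05 (2003) 019.
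\bibitem{BB} X. Bekaert and N. Boulanger, \textit{Tensor gauge fields in arbitrary representations of $GL(D,\R)$: II. Quadratic actions}, arXiv:hep-th/0606198.
\bibitem{F07} D. Francia, \textit{Geometric Lagrangians for massive higher-spin fields}, arXiv:0710.5378.
\bibitem{F10} D. Francia, \textit{On the relation between local and geometric Lagrangians for higher spins}, arXiv:1001.3854.
\bibitem{Bonora} L. Bonora et al., \textit{One-loop effective actions and higher spins. II}, arXiv:1709.01738.
\bibitem{BGH} D. V. Bulgakova, Y. O. Goncharov and T. Helpin, \textit{Construction of the traceless projection of tensors via the Brauer algebra}, arXiv:2212.14496.
\bibitem{Mudrov} A. Mudrov, \textit{Contravariant forms and extremal projectors}, arXiv:1911.09933.
\bibitem{FK} J. Faraut and A. Korányi, \textit{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\bibitem{Abeasis} S. Abeasis, \textit{Gli ideali $GL(V)$-invarianti in $S(S^2V)$}, Rend. Mat. (6) 13 (1980) 235.
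\bibitem{Muirhead} R. J. Muirhead, \textit{Aspects of Multivariate Statistical Theory}, Wiley, 1982.
\bibitem{Weyl} H. Weyl, \textit{The Classical Groups}, Princeton University Press, 1939.
\bibitem{LSV} S. Lievens, N. I. Stoilova and J. Van der Jeugt, \textit{The paraboson Fock space and unitary irreducible representations of the Lie superalgebra $\mathfrak{osp}(1|2n)$}, Commun. Math. Phys. 281 (2008) 805.
\bibitem{BBF} X. Bekaert, N. Boulanger and D. Francia, \textit{Mixed-symmetry multiplets and higher-spin curvatures}, arXiv:1501.02462.
\bibitem{SV} A. N. Sergeev and A. P. Veselov, \textit{Generalised discriminants, deformed Calogero-Moser-Sutherland operators and super-Jack polynomials}, Adv. Math. 192 (2005) 341.
\bibitem{Macdonald} I. G. Macdonald, \textit{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\end{thebibliography}

\end{document}
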